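# Relaxation Times of Excited Electrons in Paramagnetic and Ferromagnetic Metals: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxation times measured by time-resolved two-photon photoemission (TR-2PPE) differ from single-electron lifetimes, because secondary electrons refill the probed level. We derive the relation between the two from the Boltzmann equation in closed form. Near the Fermi level it reads $\tau=T-\frac{3}{10}PT$, where $T$ is the measured mean delay and $P$ is the stochastic matrix of collision products. It holds for arbitrary Fermi surfaces, pump spectra and matrix elements, including exchange and spin-orbit scattering. It implies a sharp bound on the ratio $R$ of majority to minority lifetimes. If the minority density of states is the larger one, at least 7/13 of the asymmetry $R-1$ survives in the measurement. For a constant density of states we obtain, at every energy, a bound on $R$ that contains only measured quantities. For paramagnets we show that diffusion cancels the low-energy secondary-electron delay exactly, and we determine the optimal thermalization rate of the nonlinear equation at any fluence.

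## I. Introduction

The lifetimes of excited electrons in metals govern surface photochemistry and ultrafast spin transport. TR-2PPE is the main experimental source of these lifetimes [1]. However, it records the population of a level, and populations need not decay at the single-electron rate [2].

Knorren, Bennemann, Burgermeister and Aeschlimann (KBBA) treated this problem for Cu, Fe, Co and Ni [3]. They solved numerically a Boltzmann equation with secondary electrons and transport, based on the random-**k** rates of Penn *et al.* [4]. Their measured spin ratios lay between 1 and 2, far below the values that the density of states (DOS) gave for Co and Ni. They concluded that matrix elements matter, and fitted $|M^{\uparrow\uparrow}/M^{\uparrow\downarrow}|=0.5$.

The discrepancy reappeared in first-principles work, which gave ratios of 5–10 [5,6]. Two explanations have been proposed. Goris *et al.* measured almost equal times in Co and attributed this to exchange scattering combined with secondary electrons [6]. Kaltenborn and Schneider calculated that spin-orbit coupling reduces the single-electron ratio itself to 2 or less [7]. A simulation with particular matrix elements cannot determine how much asymmetry secondary electrons are able to hide.

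Analytical solutions exist for the linearized cascade in a single isotropic band [8–10]. The nonlinear equation has been studied numerically [11], or solved in a diffusion approximation [12]. We know of no exact relation between measured and intrinsic spin-dependent lifetimes.

In this paper we derive such a relation and bound the intrinsic spin ratio without knowledge of the matrix elements. We then drop the assumption of weak excitation. Section II defines the model, Sec. III gives the results, and Sec. IV compares them with earlier calculations and experiments. The longer derivations are in the appendices.

## II. Theory

Energies are measured from $E_F$. We divide the states into any finite number of channels $i$. Each is specified by a band, a spin and a patch of the constant-energy surface, and has DOS $\rho_i(E)$. With spin-orbit coupling, the spin label refers to the dominant component. The Boltzmann equation is

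$$
\partial_t f_i(E)=\sum_{jkl}\int dE_2\,dE_3\,dE_4\,\delta(E+E_2-E_3-E_4)\,w_{ijkl}\,\rho_j\rho_k\rho_l\,\big[(1-f_i)(1-f_j)f_kf_l-f_if_j(1-f_k)(1-f_l)\big]. \tag{1}
$$

Here $j,k,l$ carry the energies $E_2,E_3,E_4$. The golden-rule weight $w\ge0$ may depend on all four energies and includes momentum conservation. It is symmetric under $i\leftrightarrow j$, $k\leftrightarrow l$ and $(ij)\leftrightarrow(kl)$, with the energies permuted accordingly. The KBBA model has two channels, with

$$
w_{\sigma\sigma\sigma\sigma}=\tfrac{2\pi}{\hbar}|M^{\uparrow\uparrow}|^2,\qquad w_{\sigma\bar\sigma\sigma\bar\sigma}=w_{\sigma\bar\sigma\bar\sigma\sigma}=\tfrac{\pi}{\hbar}|M^{\uparrow\downarrow}|^2 .
$$

With all factors taken at $E_F$, we define

$$
\gamma_i=\tfrac12\sum_{jkl}w_{ijkl}\rho_j\rho_k\rho_l,\qquad
P^e_{ik}=\sum_{jl}\frac{w_{ijkl}\rho_j\rho_k\rho_l}{2\gamma_i},\qquad
P^h_{ij}=\sum_{kl}\frac{w_{ijkl}\rho_j\rho_k\rho_l}{2\gamma_i},
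$$

and $P=(2P^e+P^h)/3$. A decaying electron produces two electrons and one hole, and $P_{ij}$ is the fraction of these products in channel $j$. The symmetries of $w$ give

$$
\sum_jP_{ij}=1,\qquad \rho_i\gamma_iP_{ij}=\rho_j\gamma_jP_{ji}, \tag{2}
$$

and likewise for $P^e$ and $P^h$.

For weak excitation we linearize about zero temperature. For $E>0$ let $u_{ie}(E)=\delta f_i(E)$ and $u_{ih}(E)=-\delta f_i(-E)$, and write $a$ for $ie$ or $ih$. The response to a short pump of photon energy $\Omega$ obeys (App. A)

$$
\partial_tu_a=-\Gamma_a(E)u_a+\sum_b\int_E^\Omega dE'\,K_{ab}(E,E')\,u_b(E'),\qquad u_a(E,0)=S_a(E), \tag{3}
$$

$$
\Gamma_a=\gamma_iE^2[1+O(E)],\qquad K_{ab}=(E'-E)\,[6\gamma_i\Pi_{ab}+O(E')],\qquad
\Pi=\frac13\begin{pmatrix}2P^e&P^h\\P^h&2P^e\end{pmatrix}. \tag{4}
$$

The single-electron lifetime is $\tau_a=1/\Gamma_a$. The kernel $K\ge0$ contains both cascade and Auger electrons. We make four assumptions.

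1. $\rho$ and $w$ are bounded for energies up to $\Omega$. They deviate from their Fermi-level values by at most a constant times the largest energy involved, and $\rho_i(0)>0$.
2. $\Gamma_a(E)\ge cE^2$ for some $c>0$.
3. Collisions connect all channels: $\Pi$ is irreducible and has a nonzero diagonal element.
4. The pump spectrum $S\ge0$ is bounded and deposits a nonzero energy.

Thus $d$-band edges away from $E_F$ and spin-selective pumping are allowed. We call the case of energy-independent $\rho$ and $w$ the *flat model*. There the $O$ terms in Eq. (4) vanish.

Relaxation times are defined from the moments $m_n(E)=\int_0^\infty t^nu(E,t)\,dt$:

$$
T=m_1/m_0,\qquad T^{(2)}=(m_2/2m_0)^{1/2}.
$$

Both equal $\tau$ for exponential decay. The time $T$ is the shift of the centroid of the signal, for any pulse shape. For long pulses it is also the peak shift used by KBBA. The time $T^{(2)}$ is obtained from the broadening of an equal-pulse correlation trace.

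## III. Results of the Theory

In App. B we prove that $E^4m_0$ tends to the same positive constant in all channels as $E\to0$, and that

$$
\lim_{E\to0}E^{2n}\frac{m_n}{m_0}=n!\,B_nB_{n-1}\cdots B_1\mathbf 1,\qquad
B_k=(1-q_kP)^{-1}\hat\gamma^{-1},\qquad q_k=\frac{6}{(2k+2)(2k+3)}. \tag{5}
$$

Here $\hat\gamma={\rm diag}(\gamma_i)$ and $\mathbf 1=(1,\dots,1)$. The pump spectrum and the band structure away from $E_F$ drop out. For $n=1$ we obtain the central relation, exact to leading order as $E\to0$:

$$
\boxed{\ \tau_i=T_i-\tfrac3{10}\sum_jP_{ij}T_j\ } \tag{6}
$$

With Eq. (2) it gives a sum rule that contains no matrix elements:

$$
\sum_i\rho_i\,T_i/\tau_i=\tfrac{10}{7}\sum_i\rho_i .
$$

The flat model can be solved at all energies. Integrating Eq. (3) against $t^n$ gives

$$
m_n=J\Pi m_n+\tau\,(n\,m_{n-1}+\delta_{n0}S),\qquad J[g](E)=6\int_1^{\Omega/E}(\xi-1)\,g(E\xi)\,d\xi . \tag{7}
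$$

By Eq. (2), $\Pi$ is diagonalizable with real eigenvalues $\lambda$. For each of them, with $\ell(\ell+1)=6\lambda$,

$$
(1-\lambda J)^{-1}g=g+\frac{6\lambda}{2\ell+1}\int_1^{\Omega/E}\big(\xi^{\ell+1}-\xi^{-\ell}\big)\,g(E\xi)\,d\xi . \tag{8}
$$

This follows from the Mellin symbol of $J$, which is $6/[(s-1)(s-2)]$. At $\ell=-1/2$ the formula is read as a limit. All moments thus reduce to quadratures.

### A. Results for paramagnetic metals

Let all $\gamma_i$ be equal, as for an isotropic $sp$ band. Since $1-q_k=2k(2k+5)/[(2k+2)(2k+3)]$, Eq. (5) becomes

$$
\langle (t/\tau)^n\rangle\to\frac{5\,(n+1)!}{2n+5}. \tag{9}
$$

In particular $T=10\tau/7$. For the flat model this case is implicit in the single-band solutions [8–10].

We now add transport. Suppose that all excitations diffuse with the same diffusion constant in a half space with a reflecting surface, starting from a common depth profile. The surface signal then factorizes as $u(E,t)W(t)$, where $t^{1/2}W(t)$ is bounded and tends to a positive constant. Equation (9) extends to $n=\pm1/2$ (App. B). The mean delay of the surface signal therefore satisfies

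$$
\frac{T_{\rm surf}}{\tau}\to\frac{\langle (t/\tau)^{1/2}\rangle}{\langle (t/\tau)^{-1/2}\rangle}=\frac32\cdot\frac46=1 . \tag{10}
$$

Secondary electrons and diffusion cancel exactly, whatever the diffusion constant and the optical depth.

### B. Results for ferromagnets

Let $\rho_\sigma$ be the total DOS of spin $\sigma$ at $E_F$, and let $\gamma_\sigma=\sum_{i\in\sigma}\rho_i\gamma_i/\rho_\sigma$. We define

$$
r=\frac{\rho_\downarrow}{\rho_\uparrow},\qquad R=\frac{\gamma_\downarrow}{\gamma_\uparrow},\qquad
p=\frac{1}{\rho_\uparrow\gamma_\uparrow}\sum_{i\in\uparrow,\,j\in\downarrow}\rho_i\gamma_iP_{ij}.
$$

Thus $R$ is the intrinsic ratio $\tau_\uparrow/\tau_\downarrow$, and $p\le1$ is the minority fraction among the decay products of a majority electron. If collisions conserve spin, at most two of the three products are minority excitations, so $p\le2/3$.

**Low energies.** We multiply Eq. (6) by $\rho_i\Gamma_i$ and sum over each spin separately. By Eq. (2), the differences $T_i-T_j$ within one spin cancel. This leaves

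$$
\gamma_\uparrow E^2\Big(\tfrac7{10}\bar T_\uparrow+\tfrac3{10}p\Delta\Big)=1,\qquad
\gamma_\uparrow E^2\Big(\tfrac7{10}R\bar T_\downarrow-\tfrac3{10}\frac pr\Delta\Big)=1 .
$$

Here $\bar T_\sigma$ is the average of $T_i$ with weights $\rho_i\gamma_i$. The quantity $\Delta$ is the average of $T_i-T_j$ over $i\in\uparrow$, $j\in\downarrow$ with weights $\rho_i\gamma_iP_{ij}$. Equating the two left sides gives

$$
R\,\bar T_\downarrow=\bar T_\uparrow+\tfrac{3}{7}p\,(1+1/r)\,\Delta .
$$

Let $R_1=\max_{i\in\uparrow}T_i/\min_{j\in\downarrow}T_j$ be the measured ratio. Replacing each average by its extreme value, we find

$$
\boxed{\ R-1\le(R_1-1)\Big[1+\frac{3p}{7}\Big(1+\frac1r\Big)\Big]\ } \tag{11}
$$

For two channels, $R_1=T_\uparrow/T_\downarrow$ and Eq. (11) is an equality.

For $R\ge1$ and $r\ge1$ it follows that $R_1-1\ge\frac7{13}(R-1)$. The constant improves to $\frac7{11}$ if collisions conserve spin. The bound with $p=1$ is attained when majority electrons scatter only through $\uparrow\downarrow\,\leftrightarrow\,\downarrow\downarrow$, which is possible for $rR\ge3$. It therefore cannot be improved without information on the matrix elements.

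For two channels, the ratio $R_2=T^{(2)}_\uparrow/T^{(2)}_\downarrow$ of the correlation widths is given by

$$
R_2^2=1+\frac{6\,(RR_1-1)}{6+p\,(1+R_1/r)} . \tag{12}
$$

If $1\le R_2\le r$, then $R_1\le R_2$ (App. C). Equation (11) then also holds with $R_2$ in place of $R_1$.

**All energies.** Consider the flat model with two channels. Let the pump be electron-hole symmetric, with arbitrary spectrum and spin selectivity. Then $\Pi$ acts as $P$, with off-diagonal elements $p_\uparrow=p$ and $p_\downarrow=p/(rR)$. Equation (7) with $n=1$ reads

$$
\tau_\sigma m_{0\sigma}=m_{1\sigma}-J[m_{1\sigma}]+p_\sigma J[m_{1\sigma}-m_{1\bar\sigma}] .
$$

We introduce the time-integrated populations $I_\sigma=\rho_\sigma m_{0\sigma}$ and the corrected times $A_\sigma=T_\sigma-J[I_\sigma T_\sigma]/I_\sigma$. Inserting $\tau_\uparrow=R\tau_\downarrow$ gives the exact inversion

$$
R\,A_\downarrow=A_\uparrow+p\Big(\frac1{I_\uparrow}+\frac1{I_\downarrow}\Big)J\big[I_\uparrow T_\uparrow-I_\downarrow T_\downarrow/r\big]. \tag{13}
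$$

We now use $p\le1$ and drop the negative term. Wherever $A_\downarrow>0$,

$$
\boxed{\ R\le\frac{I_\downarrow T_\uparrow+J[I_\uparrow T_\uparrow]}{I_\downarrow T_\downarrow-J[I_\downarrow T_\downarrow]}\ } \tag{14}
$$

The right side involves only the populations and delays between $E$ and $\Omega$. Neither the DOS nor any matrix element appears.

**The KBBA model.** With $m=|M^{\uparrow\uparrow}/M^{\uparrow\downarrow}|$, the definitions give

$$
R=\frac{r(m^2r^2+1)}{m^2+r^2},\qquad p=\frac{2r^2}{3(m^2+r^2)} .
$$

Equation (11) then yields the low-energy ratio including secondary electrons:

$$
R_1=1+\frac{7(r-1)\,[m^2(r^2+r+1)-r]}{7m^2+9r^2+2r}. \tag{15}
$$

This can be solved for $m^2$, so that $m$ follows from a measurement without a simulation.

The case $m=1$ is the hypothesis that only the DOS matters. In the flat model with constant dipole elements and $r>1$, Eq. (15) is then a lower bound on $T_\uparrow/T_\downarrow$ at every energy below $\Omega$ (App. C).

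### C. Results for strong excitation

We return to the nonlinear Eq. (1), in the flat model with spin-conserving collisions and pump. We consider solutions of bounded variation in $E$ for which $\int(1+|E|^3)\,|df|$ is bounded on finite time intervals. The energy content of each spin is measured by

$$
\theta_\sigma^2=6\int E\,[f_\sigma(E)-\Theta(-E)]\,dE ,
$$

where $\Theta$ is the step function. For a Fermi function, $\theta=\pi k_BT_e$.

Write Eq. (1) as $\partial_tf=\Sigma^{\rm in}-\Gamma f$, where $\Gamma=\Sigma^{\rm in}+\Sigma^{\rm out}$ is the inverse single-electron lifetime. For an arbitrary nonthermal distribution we find (App. A)

$$
\Gamma_\sigma(E,t)=\gamma_\sigma\big[E^2+(1-p_\sigma)\,\theta_\sigma^2(t)+p_\sigma\,\theta_{\bar\sigma}^2(t)\big]. \tag{16}
$$

The matrix $P$ that fixes the secondary-electron delay thus also fixes the fluence dependence of the lifetimes. Since $\Sigma^{\rm in}$ is continuous in $E$, every jump of $f_\sigma$ decays exactly as $\exp(-\int\Gamma_\sigma\,dt)$.

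In a paramagnet with $f_\uparrow=f_\downarrow$, $\theta$ is constant after the pulse. The lifetime therefore takes its final thermal value immediately. Moreover, any two solutions with equal particle number and energy satisfy (App. D)

$$
\|f_1(t)-f_2(t)\|\le e^{-\gamma\theta^2t}\,\|f_1(0)-f_2(0)\|,\qquad \|d\|^2=\int d(E)^2\,dE . \tag{17}
$$

The rate in this inequality cannot be increased. Taking $f_2$ to be the final Fermi function proves thermalization at the rate $\gamma\pi^2k_B^2T_e^2$, with prefactor one, at any fluence. For a metal initially at zero temperature this rate is $3\gamma U/\rho$, where $U$ is the absorbed energy and $\rho$ the DOS per spin. The remnant of the cold Fermi edge decays at exactly the same rate.

## IV. Discussion

We first compare with the numerical results of KBBA for $m=1$. In this case $R=r$, so we take $r$ from their single-electron ratios. They find that secondary electrons reduce the ratio in Co from 7.5 to 5–6, and Eq. (15) gives 5.9. For Fe they find that the ratio 0.5 hardly changes, and Eq. (15) gives 0.57.

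For Ni, Eq. (15) gives 7.5 against their 4–5. Their energies start at 0.4 eV, where the minority $d$ band of Ni ends, so the low-energy limit should not apply. Their overall enhancement of the relaxation times, about a factor of two, also exceeds 10/7. For Cu they noticed an approximate cancellation of secondary electrons and ballistic transport. Equation (10) is an exact counterpart in the diffusive regime.

Second, we turn to the measured ratios. For $r=7.5$, Eq. (15) maps the experimental range $1\le R_1\le2$ onto $0.34\le m\le0.54$. This interval contains the value 0.5 fitted by KBBA.

Equation (11) removes the dependence on their parametrization. For $r=7.5$, a measured ratio of at most 2 implies $R<2.5$ for all matrix elements. Conversely, intrinsic ratios of 5 and 10 would be measured as at least 3.6 and 7.0.

The reason is detailed balance. Majority electrons do feed the minority level, but their share of its inflow is only $p/(rR)$. This share falls as fast as their relative lifetime grows.

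In the regime of Eq. (11), exchange scattering and secondary electrons therefore cannot turn an intrinsic ratio of 5–10 into one near unity. This restricts the mechanism of Ref. [6]. Within Eq. (1), a small measured ratio at low energy requires a small intrinsic one, as found in Ref. [7].

The application to real ferromagnets has limits. Equation (11) is asymptotic, and the experiments at 0.3–1.1 eV are not strictly in that limit. Equation (14) covers these energies, but only for a flat DOS and a symmetric pump. We have no bound at finite energy for an arbitrary DOS. The ferromagnetic results also omit transport, elastic spin flips, phonons and magnon emission. If a large intrinsic ratio is to be retained, the explanation must lie in these effects or in finite-energy corrections.

Third, we consider strong excitation. The thermal form of Eq. (16) is commonly used as an approximation for nonthermal distributions [11], and the decay of the Fermi edge has been estimated in the same way [13]. In the flat paramagnet both are exact. The Fourier transform used in App. D is known for the linearized equation [10,14], and Fourier contraction estimates are known for classical Maxwell molecules [15]. The nonlinear reduction and Eq. (17) are, to our knowledge, new.

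## V. Conclusion

We have obtained the relation between TR-2PPE relaxation times and single-electron lifetimes in closed form, for general Fermi surfaces and matrix elements at low energy and for the flat model at all energies. When the minority DOS dominates, secondary electrons hide less than half of the low-energy spin asymmetry. For flat paramagnets, the nonlinear equation has an explicit optimal thermalization rate.

Equation (14) can be evaluated from spin-resolved populations and delays without a fit. Extending it to a structured DOS, and extending Eq. (17) to ferromagnets, remain open problems.

## Appendix A: Electron-Electron Scattering Rates

**Weak excitation.** At zero temperature an electron at $E>0$ decays with $E_2<0$ and $E_3,E_4>0$. This region is a triangle of area $E^2/2$, which gives $\Gamma_a$ in Eq. (4).

The gain term $(1-f_j)f_kf_l$ vanishes in equilibrium. To first order it has three contributions:

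- An electron at $E_3=E'$ requires $E-E'<E_4<0$.
- An electron at $E_4=E'$ requires $E-E'<E_3<0$.
- A hole at $E_2=-E'$ requires $E_3,E_4<0$ with $E_3+E_4=E-E'$.

Each range has length $E'-E$, and no energy exceeds $E'$ in magnitude. Their sum is

$$
2\gamma_i(E'-E)\,(2P^eu_e+P^hu_h)_i
$$

up to the error stated in Eq. (4). Holes are treated in the same way. Since each collision conserves energy, the exact kernel satisfies

$$
E'\rho_b(E')\,\Gamma_b(E')=\sum_a\int_0^{E'}E\,\rho_a(E)\,K_{ab}(E,E')\,dE . \tag{A1}
$$

For holes, $\rho_a(E)$ means $\rho_i(-E)$.

**Strong excitation.** Write $f_j(E)=\langle\Theta(X_j-E)\rangle$, where $X_j$ is distributed with the signed measure $-df_j$ of total mass one. Integration by parts gives $\langle X_j\rangle=0$, because the particle number of each spin is conserved. It also gives $\langle X_j^2\rangle=\theta_j^2/3$.

The scattering rates are linear in each of the three distributions. For step functions the phase space is again a triangle. With $Y=X_k+X_l-X_j$ and independent averages,

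$$
\Sigma_i^{\rm in}=\tfrac12\sum_{jkl}w_{ijkl}\rho_j\rho_k\rho_l\,\langle(Y-E)_+^2\rangle,\qquad
\Sigma_i^{\rm out}=\tfrac12\sum_{jkl}w_{ijkl}\rho_j\rho_k\rho_l\,\langle(E-Y)_+^2\rangle , \tag{A2}
$$

where $x_+=\max(x,0)$. Their sum involves only

$$
\langle(Y-E)^2\rangle=E^2+\tfrac13(\theta_j^2+\theta_k^2+\theta_l^2).
$$

The definition of $P$ then gives Eq. (16).

## Appendix B: The Low-Energy Limit

On $[\varepsilon,\Omega]$, the Laplace transform of Eq. (3) is a Volterra equation with bounded kernel for ${\rm Re}\,s>-c\varepsilon^2$. Its Neumann series converges, so all moments are bounded on that interval. They obey

$$
\Gamma m_n=Km_n+n\,m_{n-1}+\delta_{n0}S . \tag{B1}
$$

Set $y_n=E^{2n+4}m_n$ for $E\le\Omega$, and $y_n=0$ otherwise. Equation (4) gives

$$
y_n(E)=\int_1^\infty k_n(\xi)\,[\Pi+O(E\xi)]\,y_n(E\xi)\,d\xi+n\,[\hat\gamma^{-1}+O(E)]\,y_{n-1}(E)+\delta_{n0}\,O(E^2), \tag{B2}
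$$

with $k_n=6(\xi-1)\xi^{-2n-4}$. We need the integrals

$$
\int_1^\infty k_n\,d\xi=q_n,\qquad q_0=1,\qquad \int_1^2k_0\,d\xi=\tfrac12,\qquad \int_1^\infty\xi k_0\,d\xi=3 .
$$

Below, $C$ denotes constants independent of $E$.

*Boundedness of $y_0$.* Let $H(E)$ be the supremum of $y_0$ over all channels and all energies at least $E$. Splitting the integral at $\xi=2$ gives

$$
H(E)\le\tfrac12H(E)+\tfrac12H(2E)+CE\,H(E)+CE^2 .
$$

For small $E$ this means $H(E)\le[H(2E)+2CE^2]/(1-2CE)$. Iterating along $E=2^{-k}E_0$ gives a convergent product and a convergent sum. Hence $H$ is bounded.

*Convergence of $y_0$.* Equation (B2) now reads

$$
y_0(E)=\int_1^\infty k_0(\xi)\,\Pi\,y_0(E\xi)\,d\xi+z(E),\qquad |z|\le CE .
$$

By Eq. (2), assumption 3 and the Perron–Frobenius theorem, $\Pi$ has the simple eigenvalue 1 with eigenvector $\mathbf 1$. All other eigenvalues have $|\lambda|<1$.

A component $y$ with $|\lambda|<1$ satisfies $\limsup|y|\le|\lambda|\limsup|y|$ as $E\to0$, so it tends to zero. For the component with $\lambda=1$, Eq. (8) gives

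$$
y(E)=z(E)+\frac65\int_1^{\Omega/E}(\xi^{-1}-\xi^{-6})\,z(E\xi)\,d\xi\ \to\ \frac65\int_0^\Omega z(E')\,\frac{dE'}{E'}\equiv y_* .
$$

Thus $y_0\to y_*\mathbf 1$.

*Positivity of $y_*$.* Multiply Eq. (B1) for $n=0$ by $E\rho_a$, sum over $a$, and integrate from $\varepsilon$ to $\Omega$. Using Eq. (A1) and $K\le CE'$, we obtain

$$
\sum_a\int_\varepsilon^\Omega E\rho_aS_a\,dE
=\sum_{ab}\int_\varepsilon^\Omega dE'\,m_{0b}(E')\int_0^\varepsilon E\rho_aK_{ab}\,dE
\le C\int_1^\infty\xi^{-3}\max_by_{0b}(\varepsilon\xi)\,d\xi .
$$

As $\varepsilon\to0$, the left side tends to the absorbed energy. If $y_*$ were zero, the right side would tend to zero by dominated convergence. Hence $y_*>0$.

*Higher moments.* For $n\ge1$, the kernel in Eq. (B2) has total weight at most $q_n+CE$. This is less than one for small $E$, so $y_n$ is bounded by induction on $n$. Define

$$
y_n^*=n\,(1-q_n\Pi)^{-1}\hat\gamma^{-1}y_{n-1}^*,\qquad y_0^*=y_*\mathbf 1 .
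$$

If $y_{n-1}\to y_{n-1}^*$, then Eq. (B2) gives $\limsup|y_n-y_n^*|\le q_n\limsup|y_n-y_n^*|$ in the maximum norm. Hence $y_n\to y_n^*$. These vectors have equal electron and hole components, and on such vectors $\Pi$ acts as $P$. This proves Eq. (5).

*Half-integer moments.* The right side of Eq. (9) gives the moments of a product $ab$ of independent variables, with densities $ae^{-a}$ on $(0,\infty)$ and $\frac52b^{3/2}$ on $(0,1)$. This distribution has an exponential tail and is determined by its moments. The normalized trace therefore converges to it.

Integrating Eq. (3) in time gives $u\le S+Km_0=\Gamma m_0$. The probability density of $t/\tau$ is thus at most one. Together with the convergence of the integer moments, this makes $(t/\tau)^{\pm1/2}$ uniformly integrable. Equation (9) therefore holds for $n=\pm1/2$. Since $\tau\to\infty$, the bounded factor $t^{1/2}W(t)$ may be replaced by its limit, which proves Eq. (10).

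## Appendix C: Spin Ratio for Two Channels

**Correlation width.** Let $V=(T^{(2)})^2$. Equation (5) gives $(1-P/7)V=\tau T$, with the product on the right taken channel by channel. Dividing the two components yields

$$
6R_2^2+p_\uparrow(R_2^2-1)=RR_1\,[6-p_\downarrow(R_2^2-1)] .
$$

With $p_\downarrow=p/(rR)$ this is Eq. (12).

Now eliminate $R$ with Eq. (11). For $R_1>1$, the inequality $R_2\ge R_1$ becomes

$$
\tfrac{18}7(1+1/r)\,R_1-(R_1+1)(1+R_1/r)\ge0 .
$$

The left side is concave in $R_1$ and positive at $R_1=1$ and $R_1=r$. The inequality therefore holds between these values. At fixed $p$ and $r$, $R_2$ increases with $R_1$. Hence $R_1>r$ would imply $R_2>r$, and the statement after Eq. (12) follows.

**Lower bound at all energies.** For $m=1$ we have $\gamma_\sigma\propto\rho_\sigma$. The second eigenvalue of $P$ is $\lambda=1-p_\uparrow-p_\downarrow=1/3$. Constant dipole elements give a flat, electron-hole symmetric pump with $S_\sigma\propto\rho_\sigma$.

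Choose units with $\Omega=1$ and $S_\sigma=\gamma_\sigma$. Equations (7) and (8) give, for both spins,

$$
m_0=\tfrac35E^{-4}+\tfrac25E .
$$

Let $g=m_0/E^2$ and $F_\lambda=(1-\lambda J)^{-1}g$. Equation (8) gives

$$
F_1=\tfrac67E^{-6}-\tfrac15E^{-4}+\tfrac{12}{35}E\ \le\ \tfrac{10}7\,g .
$$

It follows that

$$
(1-\lambda J)F_1=(1-\lambda)F_1+\lambda g\le g/h_0,\qquad h_0=\frac{7}{10-3\lambda} .
$$

For $0\le\lambda\le1$ the operator $(1-\lambda J)^{-1}$ preserves positivity. Hence $h=F_\lambda/F_1$ lies between $h_0$ and 1.

Decompose $1/\gamma_\sigma=\bar\tau+\zeta_\sigma$, where $P\zeta=\lambda\zeta$. For $r>1$ we have $\zeta_\uparrow>0>\zeta_\downarrow$. The ratio

$$
\frac{T_\uparrow}{T_\downarrow}=\frac{\bar\tau+\zeta_\uparrow h}{\bar\tau+\zeta_\downarrow h}
$$

then increases with $h$. Its value at $h=h_0$ is the one given by Eq. (6), that is, Eq. (15).

## Appendix D: Contraction of the Nonlinear Equation

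Let $d=f_1-f_2$. By Eq. (16), both solutions have the same rate $\Gamma=\gamma(E^2+\theta^2)$. Therefore

$$
\partial_td=-\Gamma d+D,\qquad D=\Sigma_1^{\rm in}-\Sigma_2^{\rm in}=\Sigma_2^{\rm out}-\Sigma_1^{\rm out}.
$$

By Eq. (A2) and the moment assumption, the first form of $D$ is integrable at $E\to+\infty$ and the second at $E\to-\infty$. Thus $D$ is bounded and integrable.

Use the transform $\hat d(x)=\int e^{iEx}d(E)\,dE$. For each solution define $\chi(x)=\langle e^{iXx}\rangle$ and $G=\chi/x$. Equation (A2) gives

$$
\partial_E^3\Sigma^{\rm in}=-2\gamma\,\langle\delta(E-Y)\rangle,\qquad \langle e^{iYx}\rangle=|\chi|^2\chi .
$$

Consequently, for $x\ne0$,

$$
\hat d=-i\,(G_1-G_2),\qquad \hat D=2i\gamma\,\big(|G_1|^2G_1-|G_2|^2G_2\big).
$$

The Fermi function has $G=\theta/\sinh\theta x$, which solves $G''=\theta^2G+2G^3$. Taking it as $f_2$ shows that the Boltzmann equation becomes the local equation

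$$
\partial_tG=\gamma\,\big(\partial_x^2G-\theta^2G-2|G|^2G\big).
$$

For any complex numbers $a$ and $b$,

$$
{\rm Re}\,\big[(\bar a-\bar b)(|a|^2a-|b|^2b)\big]=\tfrac12(|a|^2+|b|^2)\,|a-b|^2+\tfrac12(|a|^2-|b|^2)^2\ge0 .
$$

Parseval's theorem then gives

$$
\int d(E)D(E)\,dE=-\frac\gamma\pi\,{\rm Re}\int(\bar G_1-\bar G_2)\big(|G_1|^2G_1-|G_2|^2G_2\big)\,dx\le0 .
$$

Hence

$$
\partial_t\|d\|^2\le-2\int\Gamma\,d(E)^2\,dE\le-2\gamma\theta^2\|d\|^2 ,
$$

which proves Eq. (17).

To see that the rate is optimal, let $f_2$ be the Fermi function. Take a small smooth $d$, supported in $|E|<\varepsilon$, that carries neither particles nor energy. On this interval $|D|\le C\int|d|\,dE$, with $C$ independent of $\varepsilon$. Thus

$$
\Big|\int d(E)D(E)\,dE\Big|\le2C\varepsilon\,\|d\|^2 .
$$

The initial decay rate of $\|d\|$ is therefore $\gamma\theta^2+O(\varepsilon)$.
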